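\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{innersupp}{Lemma}
\newenvironment{supplem}[1]
  {\renewcommand\theinnersupp{#1}\innersupp}{\endinnersupp}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\Po}{\mathcal{P}_0}
\newcommand{\Pa}{\mathcal{P}_A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bl}[1]{\mathbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\NS}{N_{\mathrm{SUB}}}
\newcommand{\NN}{N_{\mathrm{NTUB}}}

\title{On the Sample Size Needed for an Unbiased Test:\\ A Geometric Criterion and Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
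A null hypothesis in a multinomial model has a non-trivial unbiased test at sample size $n$ exactly when a polynomial of degree at most $n$ separates it from the alternative. This theorem of McCormack puts no limit on the degrees that must be searched. We replace the search by a geometric condition, valid for every subset of the simplex, and determine how large the required sample size can be. Suppose that there are $k\geq 3$ categories and that the null hypothesis is described by polynomial constraints whose degrees sum to $D$. If a non-trivial unbiased test exists at some sample size, then one exists at sample size $2D$, and this is best possible. If a strictly unbiased test exists, then $53(D+1)^{k-2}$ observations suffice, while for $D\geq 2k-1$ at least $(D-2k+2)^{k-2}/(k-2)$ can be necessary. Both the exponent $k-2$ and the base $D$ are optimal. We also find the exact sample size at which any log-linear model first has a non-trivial unbiased test. For the hypothesis of no three-way interaction it is eight, whereas strict unbiasedness requires a sample size that is exponential in the number of levels.
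\end{abstract}

\section{Introduction}

Before asking how many observations give a test adequate power, one can ask how many are needed for a test to favour the alternative hypothesis at all. A test is unbiased if it rejects at least as often under every alternative as under every null distribution \cite{LR}. For categorical data it can happen that the only unbiased tests ignore the data, either because the sample is too small or because the shape of the null hypothesis excludes all other tests at every sample size.

McCormack \cite[Thm 1]{McC} translated this question into algebra. A closed null hypothesis in a multinomial model has a non-trivial or strictly unbiased test at sample size $n$ if and only if it has a separating polynomial, of the corresponding kind, with degree at most $n$. The least such $n$ is called the unbiasedness threshold. In \cite{McC} existence is settled for algebraic sets, full-dimensional polytopes and single log-linear constraints, and the threshold is bounded for algebraic sets and computed under regularity assumptions. Two questions remain for a general hypothesis. Which hypotheses have a separating polynomial of some degree? How large can the smallest such degree be?

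In this article we answer both questions. Existence is characterized by conditions on the boundary of the null hypothesis, with no regularity or closedness assumption. Our main result, Theorem \ref{thm:main}, concerns hypotheses on $k$ categories that are described by polynomials of total degree $D$. The largest finite threshold is exactly $2D$ for non-trivial unbiasedness, and it has order exactly $D^{k-2}$ for strict unbiasedness. The upper bound has an absolute constant, and for large $D$ it matches the lower bound up to a factor of order $k$. Thus the criterion in \cite{McC} needs to be checked at a single, explicit sample size.

Sets defined by one polynomial inequality are known as principal sets in real algebraic geometry. Criteria for a set to be principal go back to Br\"ocker \cite{Bro,ABR}; see \cite[Sec 5]{ABV} for surfaces, \cite{AAB} for the separation of two semialgebraic sets, and \cite{Ave} for the parity argument on boundary components. Our existence criterion adapts these ideas to the simplex and we give a short direct proof. The principal contribution here is quantitative. The closest earlier bound known to us is that of Roy and Vorobjov \cite{RV}, by which the Zariski closure of a subset of $\R^m$ defined by $s$ polynomials of degree less than $d$ has degree at most $s^mO(d)^{2m}$. With $m=k-1$, that route leads to the exponent $2k-2$ rather than $k-2$. A different existence problem, which requires a positive gap between the size and the worst-case power, is solved in \cite{LRR}. No such gap is possible for the complementary hypotheses considered here.

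Our upper bound uses a perturbation argument in the style of Warren \cite{War} together with the critical point count of Nie and Ranestad \cite{NR}. Related approximations of real varieties, and refined counts on a hypersurface, appear in \cite{BL} and \cite{BB}. The lower bound uses chains of monomial relations, an idea familiar from the effective Nullstellensatz \cite{Brow}, and encodes them by forms derived from the arithmetic-geometric mean inequality \cite{Rez}.

The article is organized as follows. Section \ref{sec:back} recalls the link between tests and polynomials. Section \ref{sec:exist} gives the existence criterion and describes all unbiased power functions. The bounds on the threshold are in Section \ref{sec:bounds}, and log-linear models are treated in Section \ref{sec:loglin}. All proofs are in the supplementary material.

\subsection{Notation}
The data are $\bl{X}\sim\mathrm{Multinomial}_k(\bs\pi,n)$, with $\bs\pi$ in the probability simplex $\Delta=\Delta_{k-1}$. We put $m=k-1$, identify the affine hull of $\Delta$ with $\R^m$, and write $\Delta^\circ$ for the interior of $\Delta$ in $\R^m$. Polynomials are real and are defined on $\R^m$ unless stated otherwise. The null hypothesis $\Po$ is any set with $\emptyset\neq\Po\subsetneq\Delta$, and $\Pa=\Delta\setminus\Po$. Interiors, closures and boundaries of hypotheses are Euclidean and are taken relative to $\Delta$. Note that $\partial\Po\neq\emptyset$ because $\Delta$ is connected. The ideal of polynomials vanishing on a set $S$ is $I(S)$, and their common real zero set, the Zariski closure of $S$, is $\mathrm{Zar}(S)$. The coefficient of $z^c$ in a power series $H$ is $[z^c]H$.

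\section{Background on Unbiased Tests}
\label{sec:back}

A randomized test is a function $\phi$ of the counts with values in $[0,1]$. Its power function $\beta_\phi(\bs\pi)=\sum_{\bl x}\phi(\bl x)\binom{n}{\bl x}\bs\pi^{\bl x}$ is a polynomial of degree at most $n$, and its size is $\sup_{\Po}\beta_\phi$. We use the terminology of \cite{McC}.

\begin{definition}[Unbiased tests and thresholds]
A test is unbiased if $\beta_\phi(\bs\pi_0)\leq\beta_\phi(\bs\pi_A)$ whenever $\bs\pi_0\in\Po$ and $\bs\pi_A\in\Pa$. It is non-trivial unbiased \textbf{(NTUB)} if in addition $\beta_\phi$ is not constant, and strictly unbiased \textbf{(SUB)} if all of the inequalities are strict. The thresholds $n_{\mathrm{NTUB}}$ and $n_{\mathrm{SUB}}$ are the least sample sizes at which such tests exist, and are infinite if there are none.
\end{definition}

\begin{definition}[Separating polynomial]
A non-zero polynomial $g$ is separating if $g\leq0$ on $\Po$ and $g\geq0$ on $\Pa$. It is strictly separating if, moreover, its zeros in $\Delta$ all lie in $\Po$ or all lie in $\Pa$.
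\end{definition}

The following lemma is \cite[Thm 1]{McC} when $\Po$ is closed. The same argument covers arbitrary sets.

\begin{lemma}
\label{lem:corr}
An NTUB (respectively SUB) test exists at sample size $n$ if and only if there is a separating (respectively strictly separating) polynomial of degree at most $n$. The test can be given any size $\alpha\in(0,1)$.
\end{lemma}

A strictly separating $g$ has $\Po=\Delta\cap\{g\leq0\}$ or $\Pa=\Delta\cap\{g\geq0\}$, so a SUB test requires one of the two hypotheses to be closed. Replacing $g$ by $-g$ exchanges the two cases without changing the threshold.

\section{The Existence of Unbiased Tests}
\label{sec:exist}

A separating polynomial vanishes on all of $\partial\Po$, but it must change sign only where full-dimensional parts of the two hypotheses meet.

\begin{definition}[Interface and wall polynomial]
Let $R_0=\overline{\mathrm{int}(\Po)}$ and $R_A=\overline{\mathrm{int}(\Pa)}$. The interface is $\Sigma=R_0\cap R_A\subseteq\partial\Po$. When $I(\Sigma)\neq\{0\}$, the wall polynomial $w$ is the greatest common divisor of the elements of $I(\Sigma)$.
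\end{definition}

Thus $w$ is the reduced equation of the hypersurfaces contained in $\mathrm{Zar}(\Sigma)$, defined up to a non-zero scalar. If $\Po$ has empty interior then $\Sigma=\emptyset$ and $w$ is constant.

\begin{theorem}[Geometric criterion]
\label{thm:crit}
For an arbitrary null hypothesis consider the following conditions.
\begin{enumerate}
\item[(i)] Some non-zero polynomial vanishes on $\partial\Po$.
\item[(ii)] Every point of $\Delta^\circ$ at which $w=0$ and $\nabla w\neq\bl 0$ belongs to $\Sigma$.
\item[(iii)] The set $\mathrm{Zar}(\partial\Po)\cap\Delta$ is contained in $\Po$ or is contained in $\Pa$.
\end{enumerate}
An NTUB test exists for some sample size if and only if (i) and (ii) hold. A SUB test exists for some sample size if and only if (i), (ii) and (iii) hold.
\end{theorem}

Condition (ii) says that an irreducible hypersurface that divides the hypotheses somewhere must do so at each of its smooth points inside the simplex. It fails for a full-dimensional polytope with two facets that meet in $\Delta^\circ$, which is the obstruction in \cite[Thm 2]{McC}. The conditions can also fail when the boundary has no corners.

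\begin{example}
Let $k=3$ and take affine coordinates $(x,y)$ in which $\Delta\supset[-2,2]^2$. The hypothesis $x\geq\sqrt{1+y^2}$ has $w=1+y^2-x^2$. The point $(-1,0)$ violates (ii), so there is no NTUB test. The hypothesis $\{x\geq1,\ y^2\leq x^2(x-1)\}$ has $w=y^2-x^2(x-1)$. The only zero of $w$ in $\Delta^\circ\setminus\Sigma$ is the origin, which is singular. Hence (ii) holds and (iii) fails: there is an NTUB test but no SUB test.
\end{example}

When (i) and (ii) hold, the proof shows that the sign of $w$ can be chosen so that $w\leq0$ on $R_0$ and $w\geq0$ on $R_A$. We always make this choice. The set of points that $w$ places on the wrong side is
\[
T=\big(\Po\cap\{w>0\}\big)\cup\big(\Pa\cap\{w<0\}\big).
\]

\begin{theorem}
\label{thm:struct}
Suppose that an NTUB test exists. The separating polynomials are exactly the products $wh$, where $h\in I(T)$ is non-zero and is non-negative on $\Delta$. If $\nu$ is the least degree of a non-zero element of $I(T)$, then
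\[
\deg(w)+\nu\leq n_{\mathrm{NTUB}}\leq\deg(w)+2\nu .
\]
Suppose also that $\Po$ is closed and has a SUB test. Let $\tau$ be the least integer such that the elements of $I(T)$ of degree at most $\tau$ have no common zero in $\Pa$. Then
\[
\deg(w)+\tau\leq n_{\mathrm{SUB}}\leq\deg(w)+2\tau .
\]
\end{theorem}

If $\Po=R_0$ then $\Pa$ is open and $T=\emptyset$, so the thresholds are determined exactly.

\begin{corollary}
If $\Po$ is the closure of its interior, then each of its two thresholds is either $\deg(w)$ or infinite.
\end{corollary}

\section{Bounding the Unbiasedness Threshold}
\label{sec:bounds}

A hypothesis is usually presented through equations and inequalities. We measure such a presentation by its total degree and allow any logical combination of the constraints.

\begin{definition}[Complexity]
A subset $S$ of a set $O\subseteq\R^m$ has complexity at most $D$ in $O$ if there are non-constant polynomials $f_1,\ldots,f_s$ with $\sum_j\deg(f_j)\leq D$ such that, for points of $O$, membership in $S$ depends only on the signs ($-$, $0$ or $+$) of the $f_j$. We write $\NN(k,D)$ and $\NS(k,D)$ for the suprema of the \emph{finite} NTUB and SUB thresholds among null hypotheses of complexity at most $D$ in $\Delta_{k-1}$.
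\end{definition}

\begin{theorem}[Largest finite threshold]
\label{thm:main}
Let $k\geq3$ and $D\geq1$.
\begin{enumerate}
\item[(a)] $\NN(k,D)=2D$.
\item[(b)] $\NS(k,D)\leq53(D+1)^{k-2}$.
\item[(c)] $\NS(k,D)\geq\dfrac{(D-2k+2)^{k-2}}{k-2}$ if $D\geq2k-1$, and $\NS(k,D)\geq\dfrac12\Big\lfloor\dfrac{D-1}{2}\Big\rfloor^{k-2}$ if $D\geq5$.
\item[(d)] $\NS(k,D)^{1/(k-2)}/D\rightarrow1$ as $\min(k,D)\rightarrow\infty$.
\end{enumerate}
In particular, $\NS(k,D)$ has order exactly $D^{k-2}$ for each fixed $k$.
\end{theorem}

The bounds do not depend on the coefficients of the constraints. For this it matters that the alternative is the whole complement of $\Po$. For example, when $k=3$ the square $\max(\pi_1,\pi_2)\leq\frac14$ can be separated from $\max(\pi_1,\pi_2)\geq\frac14+\epsilon$ by the Weierstrass theorem. The degree must tend to infinity as $\epsilon\rightarrow0$, since otherwise a limit of normalized polynomials would separate the square from its complement, contrary to (ii).

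\subsection{The Upper Bound}
By Theorem \ref{thm:struct}, part (b) is a question about the degree of the equations needed to cut out $\mathrm{Zar}(T)$. We apply the next lemma on each face of the simplex.

\begin{lemma}
\label{lem:cut}
Let $m\geq2$ and $D\geq2$, and let $S$ have complexity at most $D$ in an open set $O\subseteq\R^m$. For every $\bl b\in\R^m\setminus\mathrm{Zar}(S)$ there is an $h\in I(S)$ with $h(\bl b)\neq0$ and $\deg(h)\leq16D^{m-1}$.
\end{lemma}

The components of $\mathrm{Zar}(S)$ of codimension $c$ contribute at most $2D^c$ to the degree. For isolated points this is too large by a factor of $D$. The factor is recovered by showing that few of these points can lie on a hypersurface of low degree, and then interpolating in a plane.

\subsection{Hypotheses with Large Thresholds}
A hypothesis given by equations alone has a SUB test at sample size $2D$, obtained from a sum of squares \cite[Cor 2]{McC}. Adding one linear inequality is enough to raise the threshold to order $D^{k-2}$. The source of the examples is a monomial curve that misses the origin, although all of its equations of low degree vanish there.

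\begin{lemma}
\label{lem:curve}
Let $r=k-2$ and let $a_1,\ldots,a_r$ be positive rationals. Suppose that the zero set of the polynomial $F(x_1,\ldots,x_r,y)$ in the open positive orthant is
\[
C=\{(t^{a_1},\ldots,t^{a_r},t^{-1}):t>0\}.
\]
Then there are affine coordinates $(\bl x,y)$ on $\R^m$ in which the null hypothesis $\Po=\Delta\cap\{F=0,\ y\geq\frac12\}$ satisfies $2\min_ia_i\leq n_{\mathrm{SUB}}<\infty$. Moreover, there is an alternative in $\Delta^\circ$ at which every unbiased test with $n<2\min_ia_i$ has power equal to its size.
\end{lemma}

\begin{example}
\label{ex:chain}
For $r\geq2$ and $d\geq2$ consider the polynomial of degree $2d$
\[
F=(x_1-x_2y^{d-1})^2+\sum_{j=2}^{r-1}(x_1^{d-1}x_{j+1}-x_j^d)^2+(x_1^d-x_r^{d-1})^2 .
\]
Put $y=1/t$. In the positive orthant, $F=0$ says that $x_2/x_1=t^{d-1}$, that $x_{j+1}/x_1=(x_j/x_1)^d$, and that $x_1=(x_r/x_1)^{d-1}$. Lemma \ref{lem:curve} applies with $\min_ia_i=a_1=(d-1)^2d^{r-2}\geq d^r/4$. We obtain a hypothesis of complexity at most $2d+1$ with $\frac12d^{k-2}\leq n_{\mathrm{SUB}}<\infty$. Thus one quartic equation and one linear inequality can force a sample size of $2^{k-3}$.
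\end{example}

Squaring loses a factor of two for each category. The sharper bounds in Theorem \ref{thm:main} avoid this loss by imposing many monomial relations at once, through the case of equality in the arithmetic-geometric mean inequality.

\section{Unbiasedness Thresholds for Log-Linear Models}
\label{sec:loglin}

Let $\bl A$ be a real matrix with $k$ columns whose row space contains $\bl 1_k$ and is not all of $\R^k$, and let $\bs\gamma\in\R^k_{>0}$. The associated log-linear hypothesis is the closure of the set of $\bs\pi\in\Delta^\circ$ for which $(\log(\pi_i/\gamma_i))_i$ lies in the row space of $\bl A$. The fibre of a table of counts $\bl x\in\mathbb{N}^k$ is the set of tables $\bl x'$ with $\bl A\bl x'=\bl A\bl x$. The next result extends \cite[Thm 3]{McC}, which decides existence for a single constraint, to an exact threshold for any number of constraints.

\begin{theorem}
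\label{thm:loglin}
The NTUB threshold of a log-linear hypothesis is the least $n$ for which some table with total count $n$ is a convex combination of other tables in its fibre. It is infinite if there is no such table.
\end{theorem}

\begin{example}
\label{ex:sos}
Consider the one-parameter exponential family on four categories with scores $0,11,12,19$. The table $(1,3,3,2)$ is the average of $(0,1,8,0)$, $(0,8,0,1)$ and $(3,0,1,5)$, all of which have total score $107$. Hence $n_{\mathrm{NTUB}}\leq9$. It is checked in the supplement that no non-zero polynomial of degree at most four vanishes on the model. The best sum of squares bound, given in \cite[Thm 4]{McC}, is therefore at least $10$ and exceeds the threshold.
\end{example}

The exponential gap between the two thresholds also occurs in a classical model. Markov bases for this model are known to be arbitrarily complicated \cite{DO}. The obstruction we need is of a different kind, since it must come from an actual point of the simplex that the equations of low degree fail to exclude.

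\begin{theorem}
\label{thm:three}
For the log-linear hypothesis of no three-way interaction in a $p\times p\times p$ table, $p\geq2$, we have $n_{\mathrm{NTUB}}=8$ and $2^{cp}\leq n_{\mathrm{SUB}}<\infty$, where $c>0$ is an absolute constant.
\end{theorem}

Unlike in Lemma \ref{lem:curve}, the alternative responsible for this lower bound has some cell probabilities equal to zero.

\section{Conclusion}
Whether a multinomial hypothesis has an unbiased test can be read from the Zariski closure of its boundary. When a test exists, a sample size linear in the complexity $D$ yields power against some alternatives, but power against all alternatives can require on the order of $D^{k-2}$ observations.

The geometric part of the proof of Theorem \ref{thm:crit} uses only that the parameter space is a convex polytope. The criterion therefore also holds for product multinomial sampling, where any polynomial can be shifted and scaled into a power function once all row totals are large enough.

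We have not determined the leading constant in Theorem \ref{thm:main}. For fixed $k$, the limit points of $\NS(k,D)/D^{k-2}$ lie between $1/(k-2)$ and $53$, and it would be interesting to know whether they tend to zero with $k$. The exact exponential rate in $k$ for a fixed small $D$ is also open.

\newpage
\appendix
\section*{Supplementary Material: Proofs}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:corr}}]
If $\phi$ is an NTUB test of size $\alpha$, then $g=\beta_\phi-\alpha$ is separating. If $\phi$ is SUB, then $g$ cannot vanish both at a null point and at an alternative point. Conversely, a separating $g$ of degree at most $n$ can be homogenized and written on $\Delta$ as $\sum_{\bl x}c_{\bl x}\binom{n}{\bl x}\bs\pi^{\bl x}$. For small $\epsilon>0$ the function $\phi(\bl x)=\alpha+\epsilon c_{\bl x}$ is a test with power function $\alpha+\epsilon g$. Since $g\neq0$ vanishes on $\partial\Po\neq\emptyset$, this test is NTUB and has size $\alpha$. It is SUB if $g$ is strictly separating.
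\end{proof}

The next proof uses two standard facts \cite[Sec 3.3 and 4.5]{BCR}. First, the common zeros of two coprime polynomials on $\R^m$ have dimension at most $m-2$, as do the singular zeros $\{G=0,\nabla G=\bl 0\}$ of a squarefree polynomial $G$. Second, an open convex subset of $\R^m$ stays connected when an algebraic set of dimension at most $m-2$ is removed. Consequently, a polynomial that takes both signs on $\Delta^\circ$ has an $(m-1)$-dimensional zero set there. Also, an irreducible $q$ divides every polynomial that vanishes on an $(m-1)$-dimensional subset of $\{q=0\}$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:crit}}]
\emph{Necessity.} Let $g$ be separating. It vanishes on $\partial\Po$, which gives (i). It then vanishes on $\mathrm{Zar}(\partial\Po)$, which gives (iii) if $g$ is strictly separating.

Let $w_1$ be the product of the distinct irreducible factors of $g$ that have odd multiplicity and take both signs on $\Delta^\circ$. The quotient $h=g/w_1$ does not change sign on $\Delta$, and we choose the sign of $w_1$ so that $h\geq0$. The set $\Delta\cap\{g<0\}$ is relatively open and contained in $\Po$. It is dense in $\mathrm{int}(\Po)$ because the zeros of $g$ are nowhere dense. Arguing likewise for $\Pa$, and using that the zeros of $h$ are nowhere dense, we get
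\[
R_0=\overline{\Delta\cap\{w_1<0\}},\qquad R_A=\overline{\Delta\cap\{w_1>0\}}.
\]
So $w_1$ vanishes on $\Sigma$, and $\Sigma$ contains every non-singular zero of $w_1$ in $\Delta^\circ$. For each irreducible factor $q$ of $w_1$, these zeros include an $(m-1)$-dimensional subset of $\{q=0\}$, so $q$ divides every element of $I(\Sigma)$. Hence $I(\Sigma)=\langle w_1\rangle$. Thus $w=w_1$ up to a scalar, and (ii) holds.

\emph{Sufficiency.} Assume (i) and (ii), and take a non-zero squarefree $G\in I(\partial\Po)$. Since $\Sigma\subseteq\partial\Po$, the polynomial $w$ divides $G$. On $\Delta^\circ\cap\{G\neq0\}$ define $\chi=-1$ on $\Po$ and $\chi=1$ on $\Pa$. This function is locally constant. Let $\bs\pi\in\Delta^\circ$ be a non-singular zero of $G$. Near $\bs\pi$ the set $\{G=0\}$ is a smooth hypersurface with two sides, and $\chi$ is constant on each side.

We claim that $\chi$ differs on the two sides if and only if $w(\bs\pi)=0$. If it differs, a neighbourhood of $\bs\pi$ in the hypersurface lies in $\Sigma$. The irreducible factor of $G$ that vanishes at $\bs\pi$ then divides every element of $I(\Sigma)$, and so it divides $w$. Conversely, if $w(\bs\pi)=0$ then $\nabla w(\bs\pi)\neq\bl 0$, because $w$ divides $G$. By (ii) the interiors of both hypotheses come arbitrarily close to $\bs\pi$, so $\chi$ takes both values near $\bs\pi$. This proves the claim.

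The sign of $w$ also differs on the two sides exactly when $w(\bs\pi)=0$. Therefore $\chi\cdot\mathrm{sign}(w)$ extends to a locally constant function on the connected set $\Delta^\circ\setminus\{G=0,\nabla G=\bl 0\}$. After changing the sign of $w$ if necessary, this function equals $1$. By continuity $w\leq0$ on $R_0$ and $w\geq0$ on $R_A$. Since $\Po\subseteq R_0\cup\partial\Po$ and $\Pa\subseteq R_A\cup\partial\Po$, the polynomial $wG^2$ is separating.

Now assume (iii) as well, and let $h$ be the sum of the squares of a finite set of generators of $I(\partial\Po)$. As before, $wh$ is separating. Since $w$ divides every generator, the zeros of $wh$ lie in $\mathrm{Zar}(\partial\Po)$. By (iii), $wh$ is strictly separating. Lemma \ref{lem:corr} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:struct}}]
The previous proof shows that each separating polynomial equals $wh$ with $h\geq0$ on $\Delta$. The sign requirements on $wh$ force $h=0$ on $T$. Conversely, if $h\neq0$ is non-negative on $\Delta$ and vanishes on $T$, then $wh$ has the required sign at every point. This gives the lower bound for $n_{\mathrm{NTUB}}$. For the upper bound, let $h$ be the square of an element of $I(T)$ of degree $\nu$.

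If $\Po$ is closed then it contains $\partial\Po$, so a separating $wh$ is strictly separating exactly when $w>0$ and $h>0$ on $\Pa$. The existence of a SUB test thus implies that $w>0$ on $\Pa$ and that $\deg(w)+\tau\leq n_{\mathrm{SUB}}$. For the upper bound, let $h$ be the sum of the squares of a basis for the elements of $I(T)$ of degree at most $\tau$.
\end{proof}

\subsection*{The Upper Bounds in Theorem \ref{thm:main}}

We use the following case of \cite[Thm 2.2]{NR}. Let $1\leq p\leq c$. For generic complex polynomials $g_1,\ldots,g_p$ in $c$ variables with degrees $e_1,\ldots,e_p\geq1$, and generic $\bs\ell\in\C^c$, the system
\begin{equation}
\label{eq:kkt}
g_1(\bl v)=\cdots=g_p(\bl v)=0,\qquad\sum_{i=1}^p\lambda_i\nabla g_i(\bl v)=\bs\ell
\end{equation}
has exactly $[z^c]\prod_{i=1}^p e_iz/(1-(e_i-1)z)$ solutions $(\bl v,\bs\lambda)\in\C^{c+p}$. Solutions at which the Jacobian of the system is invertible persist under small changes of the coefficients. The same number therefore bounds the number of such solutions for any $\bs\ell$ and any $g_i$ with degrees at most $e_i$.

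Let $f_1,\ldots,f_s$ be non-constant polynomials in $(\bl u,\bl v)\in\R^r\times\R^c$, where $r\geq0$ and $c\geq1$, with degrees $d_j$ that sum to at most $D$. Call a point $(\bl u,\bl v)$ \emph{pinned} if, for some $J_0\subseteq\{1,\ldots,s\}$, the point $\bl v$ is an isolated point of $\{\bl v'\in\R^c:f_j(\bl u,\bl v')=0\text{ for all }j\in J_0\}$.

\begin{supplem}{2.1}
\label{lem:pin}
(a) For every linear form $\mu$ on $\R^c$ there is a non-zero polynomial $Q(\bl u,t)$ with $\deg_t(Q)\leq2D^c$ such that $Q(\bl u,\mu(\bl v))=0$ at every pinned point.

(b) If $r=0$ there are at most $2D^c$ pinned points, and a non-zero polynomial $G$ of degree $\delta$ vanishes at no more than $8\delta D^{c-1}$ of them.
\end{supplem}

\begin{proof}
\emph{Step 1: one level set.} Let $\bl g=(g_1,\ldots,g_p)$, $p\geq1$, be polynomials in $(\bl u,\bl v)$ with degrees $e_i\geq1$. We construct a non-zero polynomial $P_{\bl g}(\bl u,\bl y,\bs\ell,t)$, with $\bl y\in\R^p$ and $\bs\ell\in\R^c$, such that
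\begin{equation}
\label{eq:degt}
\deg_t(P_{\bl g})\leq[z^c]\prod_{i=1}^p\frac{e_iz}{1-e_iz}
\end{equation}
and $P_{\bl g}(\bl u,\bl g(\bl u,\bl v),\bs\ell,\mu(\bl v))=0$ whenever $\bl v$ is a local maximizer of $\bs\ell^\intercal\bl v$ on a level set of $\bl g(\bl u,\cdot)$.

The critical values of $(\bl u,\bl v)\mapsto(\bl u,\bl g(\bl u,\bl v))$ form a semialgebraic set, which has measure zero by Sard's theorem. Hence a non-zero polynomial $P'(\bl u,\bl y)$ vanishes on them. This covers all points where the gradients $\nabla_{\bl v}g_i$ are linearly dependent. If $p>c$ they are always dependent, and we take $P_{\bl g}=P'$.

If $p\leq c$, consider the polynomial map
\[
\Psi(\bl u,\bl v,\bs\lambda)=\Big(\bl u,\ \bl g(\bl u,\bl v),\ \sum_i\lambda_i\nabla_{\bl v}g_i(\bl u,\bl v)\Big)
\]
between two spaces of dimension $r+c+p$. If its components are algebraically dependent, let $P''$ be a non-zero relation among them, which does not involve $t$. Otherwise $\R(\bl u,\bl v,\bs\lambda)$ is a finite extension of the field $\R(\Psi)$. The degree of the extension is the number of points in a generic complex fibre of $\Psi$, and the Jacobian of $\Psi$ is invertible at those points. The fibre is the solution set of a system of the form \eqref{eq:kkt}, so the degree is at most the right side of \eqref{eq:degt}. Let $P''$ be the minimal polynomial of $\mu(\bl v)$ over $\R(\Psi)$, with denominators cleared. In both cases $P''(\Psi(\bl u,\bl v,\bs\lambda),\mu(\bl v))$ is identically zero. By the Lagrange multiplier rule, $P_{\bl g}=P'P''$ has the required property.

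\emph{Step 2: proof of (a).} Write $\bl f_J=(f_j)_{j\in J}$ and define
\[
P(\bl u,\bs\epsilon,\bs\ell,t)=\prod_{J\neq\emptyset}\ \prod_{\bs\sigma\in\{\pm1\}^J}P_{\bl f_J}\big(\bl u,(\sigma_j\epsilon_j)_{j\in J},\bs\ell,t\big).
\]
This polynomial is non-zero, and by \eqref{eq:degt}
\[
\deg_t(P)\leq[z^c]\prod_{j=1}^s\Big(1+\frac{2d_jz}{1-d_jz}\Big)=[z^c]\prod_{j=1}^s\frac{1+d_jz}{1-d_jz}\leq[z^c]\frac{1+Dz}{1-Dz}=2D^c .
\]
The second inequality holds in every coefficient, because the product is the exponential of $2\sum_{i\text{ odd}}(\sum_jd_j^i)z^i/i$ and $\sum_jd_j^i\leq D^i$. Fix $\bl a\in\R^s_{>0}$ and $\bs\ell\neq\bl 0$ for which $P(\bl u,\bl a,\bs\ell,t)$ is not the zero polynomial in $(\bl u,t)$. Divide $P(\bl u,\eta\bl a,\bs\ell,t)$ by the largest possible power of the variable $\eta$, and then set $\eta=0$. This defines a non-zero $Q(\bl u,t)$ with $\deg_t(Q)\leq2D^c$.

Let $(\bl u,\bl v^*)$ be pinned by $J_0$. Take a closed ball $U$ about $\bl v^*$ that contains no other common zero of the $f_j(\bl u,\cdot)$, $j\in J_0$. The compact sets
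\[
K_\eta=\{\bl v\in U:|f_j(\bl u,\bl v)|\leq\eta a_j\text{ for all }j\in J_0\}
\]
shrink to $\{\bl v^*\}$ as $\eta\downarrow0$, and so they lie in the interior of $U$ for small $\eta$. Let $\bl v_\eta$ maximize $\bs\ell^\intercal\bl v$ on $K_\eta$. The set $J$ of constraints that are active at $\bl v_\eta$ is non-empty since $\bs\ell\neq\bl 0$, and $\bl v_\eta$ is a local maximizer on a level set of $\bl f_J(\bl u,\cdot)$. Hence $P(\bl u,\eta\bl a,\bs\ell,\mu(\bl v_\eta))=0$. Cancelling the power of $\eta$ and letting $\eta\downarrow0$ gives $Q(\bl u,\mu(\bl v^*))=0$.

\emph{Step 3: proof of (b).} For any finite set of pinned points we may choose $\mu$ to be injective on it, so (a) gives the bound $2D^c$. This also proves the second claim when $\delta>D/2$, and the case $\delta=0$ is trivial. Suppose that $1\leq\delta\leq D/2$ and define
\[
P^*(\epsilon_0,\bs\epsilon,\bs\ell,t)=\prod_{J}\ \prod_{\sigma_0,\bs\sigma}P_{(G,\bl f_J)}\big(\sigma_0\epsilon_0,(\sigma_j\epsilon_j)_{j\in J},\bs\ell,t\big),
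\]
where $J$ may now be empty and $\sigma_0=\pm1$. As in Step 2,
\[
\deg_t(P^*)\leq[z^c]\frac{2\delta z}{1-\delta z}\cdot\frac{1+Dz}{1-Dz}\leq4\delta\sum_{i=0}^{c-1}\delta^iD^{c-1-i}\leq8\delta D^{c-1}.
\]
Divide $P^*$ by the largest possible power of $\epsilon_0$ and set $\epsilon_0=0$, to obtain a non-zero $P^{**}(\bs\epsilon,\bs\ell,t)$. Choose $\bl a$ and $\bs\ell$ and construct $Q(t)\neq0$ from $P^{**}$ exactly as in Step 2.

Let $\bl v^*$ be a pinned zero of $G$, and fix a small $\eta>0$. The set $K_\eta$ contains a ball about $\bl v^*$, on which $|G|$ takes every sufficiently small positive value $\epsilon_0$. A maximizer $\bl v$ of $\bs\ell^\intercal\bl v$ on $K_\eta\cap\{|G|=\epsilon_0\}$ satisfies $P^*(\epsilon_0,\eta\bl a,\bs\ell,\mu(\bl v))=0$. Along a subsequence with $\epsilon_0\downarrow0$ these maximizers converge to some $\bl v_\eta\in K_\eta$, and $P^{**}(\eta\bl a,\bs\ell,\mu(\bl v_\eta))=0$. Letting $\eta\downarrow0$ gives $Q(\mu(\bl v^*))=0$. Choosing $\mu$ as before shows that $G$ has at most $8\delta D^{c-1}$ pinned zeros.
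\end{proof}

The next lemma is an interpolation statement of the classical Cayley--Bacharach type.

\begin{supplem}{2.2}
\label{lem:plane}
Let $Z\subset\R^2$ be finite and non-empty, and let $M$ be a positive integer. Suppose that, for all $\delta$, every non-zero polynomial of degree $\delta$ vanishes at no more than $M\delta$ points of $Z$. For each $\bl b\in\R^2\setminus Z$ there is an $h\in I(Z)$ with $h(\bl b)\neq0$ and $\deg(h)\leq M+2\sqrt{2|Z|}$.
\end{supplem}

\begin{proof}
Let $G\in I(Z)$ be non-zero and of least degree $\delta$. Then $G$ is squarefree, and counting dimensions gives $\binom{\delta+1}{2}\leq|Z|$, so that $\delta\leq\sqrt{2|Z|}$. Write $G=\prod_iG_i$, with $G_i$ irreducible over $\R$ and of degree $\delta_i$. Modulo $G_i$, the polynomials of degree at most $M+\delta_i-1$ form a space of dimension
\[
\binom{M+\delta_i+1}{2}-\binom{M+1}{2}>M\delta_i .
\]
One of them, say $H_i$, therefore vanishes on $Z\cap\{G_i=0\}$ and is not divisible by $G_i$. The polynomial $H=\sum_iH_iG/G_i$ vanishes on $Z$, is coprime to $G$, and has degree $e$ with $1\leq e\leq M+\delta-1$. If $G(\bl b)\neq0$ or $H(\bl b)\neq0$ we are done, so assume that both vanish at $\bl b$.

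The homogenizations $\bar G$ and $\bar H$ are coprime and have finitely many common zeros in the complex projective plane. Choose a real linear form $L$ that vanishes at none of these zeros. Then $\bar G,\bar H,L$ is a regular sequence. The quotient by it has Hilbert series $(1-z^\delta)(1-z^e)/(1-z)^2$, a polynomial of degree $\delta+e-2$. Thus every form $E$ of larger degree is congruent modulo $\langle\bar G,\bar H\rangle$ to $LE'$, where $E'$ is a form of degree one less. The forms $E$ and $E'$ have the same zeros in $Z\cup\{\bl b\}$. Start with any form that vanishes on $Z$ but not at $\bl b$, and repeat this reduction until the degree is at most $\delta+e-2\leq M+2\delta$. Dehomogenizing gives $h$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:cut}}]
Let $f_1,\ldots,f_s$ describe $S$. Since $\bl b\notin\mathrm{Zar}(S)$, all irreducible components of $\mathrm{Zar}(S)$ have dimension less than $m$. Fix a dimension $r$ that occurs. Each component $Y$ of dimension $r$ has an irreducible complexification $Y_\C$ of dimension $r$, and $\bl b\notin Y_\C$. Take generic real linear coordinates $(\bl u,\bl v)\in\R^r\times\R^{m-r}$, so that none of these $Y_\C$ has a point at infinity with $\bl u=\bl 0$. Then each projection $Y_\C\rightarrow\C^r$ is a finite map, and for some constant $\kappa$
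\begin{equation}
\label{eq:growth}
\|\bl v\|\leq\kappa(1+\|\bl u\|)\quad\text{on }Y_\C .
\end{equation}

We first show that the pinned points of $Y$ are Zariski dense in $Y$. Let $J_0$ index the $f_j$ that vanish identically on $Y$. Consider the points of $S\cap Y$ that lie on no other component and at which $f_j\neq0$ for all $j\notin J_0$. They are Zariski dense in $Y$, because $Y$ is an irreducible component of $\mathrm{Zar}(S)$. Near such a point, any common zero of the $f_j$, $j\in J_0$, lies in $O$ and has the same sign vector. It therefore lies in $S$, and hence in $Y$. Since $Y$ has finite fibres over $\R^r$, the point is pinned.

Suppose that $r\geq1$. Choose a real linear form $\mu$ that distinguishes the $\bl v$-coordinate of $\bl b$ from those of the finitely many points of the $Y_\C$ that share its $\bl u$-coordinate. Put $\rho(\bl u,\bl v)=(\bl u,\mu(\bl v))$. The map $\rho$ is finite on $Y_\C$, so $\rho(Y_\C)$ is a closed irreducible hypersurface in $\C^{r+1}$. It is invariant under conjugation and does not contain $\rho(\bl b)$. Let $Q_Y(\bl u,t)$ be its irreducible equation, which we may take to be real. By \eqref{eq:growth} this hypersurface has no point at infinity with $\bl u=\bl 0$, and so $\deg(Q_Y)=\deg_t(Q_Y)$. If $Q$ is the polynomial from Lemma \ref{lem:pin}(a), then $Q\circ\rho$ vanishes on $Y_\C$ by density, so $Q_Y$ divides $Q$. The product of the distinct $Q_Y$ thus has total degree at most $2D^{m-r}$. Composing it with $\rho$ gives a polynomial $h_r$ of degree at most $2D^{m-r}$ that vanishes on every component of dimension $r$ but not at $\bl b$.

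Suppose that $r=0$. The components of dimension zero form a finite set $Z$ of pinned points. Choose a surjective linear map $\R^m\rightarrow\R^2$ that is injective on $Z\cup\{\bl b\}$. By Lemma \ref{lem:pin}(b), the image of $Z$ has at most $2D^m$ points and satisfies the assumption of Lemma \ref{lem:plane} with $M=8D^{m-1}$. We obtain an $h_0\in I(Z)$ with $h_0(\bl b)\neq0$ and
\[
\deg(h_0)\leq8D^{m-1}+4D^{m/2}\leq12D^{m-1}.
\]
The product $h$ of the $h_r$ has degree at most $12D^{m-1}+2\sum_{c=1}^{m-1}D^c\leq16D^{m-1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(a) and (b)}]
Let $\Po$ have complexity at most $D$ and suppose that it has an NTUB test. Replacing the $f_j$ by their irreducible factors, we may assume that they are irreducible and pairwise non-proportional. Their product $F$ vanishes on $\partial\Po$, since all signs are locally constant where $F\neq0$. So $w$ is a scalar multiple of a product of some of the $f_j$. It follows that $\deg(w)\leq D$ and that $T$ has complexity at most $D$ in $\Delta$.

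(a) We have $T\subseteq\partial\Po$ and $w\neq0$ on $T$, so $F/w\in I(T)$. Theorem \ref{thm:struct} gives $n_{\mathrm{NTUB}}\leq2D-\deg(w)\leq2D$. For equality take the union of the hyperplanes $\pi_1=j/(D+1)$, $j=1,\ldots,D$, as in \cite[Cor 3]{McC}. A separating polynomial vanishes on each hyperplane and is non-negative on $\Delta$, so it is divisible by the square of each of the $D$ linear equations. Both thresholds of this hypothesis equal $2D$.

(b) Suppose that a SUB test exists. Exchanging the hypotheses if necessary, we assume that $\Po$ is closed. If $D=1$ then $\Po$ is given by $\pm f_1\leq0$ or by $f_1^2\leq0$, so $n_{\mathrm{SUB}}\leq2$. Let $D\geq2$ and fix $\bl b\in\Pa$. By Theorem \ref{thm:struct}, $\bl b\notin\mathrm{Zar}(T)$. We construct an element of $I(T)$ that is non-zero at $\bl b$ as a product over the faces of $\Delta$.

The polynomial $\prod_{i:b_i>0}\pi_i$ has degree at most $m+1$, is non-zero at $\bl b$, and vanishes on every face that does not contain $\bl b$. At most $\binom mj$ faces of dimension $j$ contain $\bl b$. For such a face, let $S$ be the part of $T$ in its relative interior, regarded as a subset of its affine hull $\R^j$. We discard the $f_i$ that are constant on this affine hull. If $j=0$ then $S$ is empty. If $j=1$ then $S$ is finite and consists of roots of the remaining $f_i$, so a polynomial of degree at most $D$ vanishes on $S$ but not at $\bl b$. If $j\geq2$ then Lemma \ref{lem:cut} supplies such a polynomial of degree at most $16D^{j-1}$. Extend these polynomials to $\R^m$ without raising their degrees, and multiply. As $\bl b$ was arbitrary,
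\[
\tau\leq m+1+mD+16\sum_{j=2}^m\binom mjD^{j-1}\leq mD+\frac{16(D+1)^m}{D}\leq26(D+1)^{m-1}.
\]
The last step uses $(D+1)/D\leq3/2$ and $mD\leq2(m-1)D\leq2(D+1)^{m-1}$. By Theorem \ref{thm:struct}, $n_{\mathrm{SUB}}\leq D+2\tau\leq53(D+1)^{k-2}$.
\end{proof}

\subsection*{The Lower Bounds in Theorem \ref{thm:main}}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:curve}}]
Let $N$ be a common denominator of the $a_i$. The algebraic set
\[
V=\{(\bl x,y):x_i^Ny^{Na_i}=1,\ i=1,\ldots,r\}
\]
meets the open positive orthant in $C$. It meets the segment from $\bl 0$ to $\bl 1$ only at $\bl 1$. Choose a simplex that contains this segment in its interior and lies within a small distance of it. If the distance is small enough, the points of the simplex with $y<\frac12$ are not in $V$, and those with $y\geq\frac12$ lie in the open positive orthant. Identify this simplex with $\Delta$ through barycentric coordinates. Then $\Po=\Delta\cap V$, and the sum of the squares of the equations of $V$ is strictly separating. Hence $n_{\mathrm{SUB}}<\infty$. The origin belongs to $\Pa\cap\Delta^\circ$.

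Let $\phi$ be an unbiased test of size $\alpha$, and write $g=\beta_\phi-\alpha=\sum_{L,e}g_{L,e}\bl x^Ly^e$. Since $\Pa$ is dense, $g\geq0$ on $\Delta$ and $g=0$ on $\Po$. Thus $g$ and $\nabla g$ vanish on an arc of $C$ through $\bl 1\in\Delta^\circ$, and so does $g-\sum_ix_i\,\partial g/\partial x_i$. In other words,
\[
\sum_{L,e}(1-|L|)\,g_{L,e}\,t^{\bl a^\intercal L-e}=0\quad\text{for all }t\text{ near }1 .
\]
Distinct real powers of $t$ are linearly independent, so the terms with $e=\bl a^\intercal L$ sum to zero. Among these terms, the one with $|L|=0$ equals $g(\bl 0)$ and those with $|L|=1$ vanish. If $g(\bl 0)\neq0$, then $g_{L,e}\neq0$ for some $|L|\geq2$ and $e=\bl a^\intercal L\geq2\min_ia_i$. This forces $n\geq\deg(g)\geq2\min_ia_i$.
\end{proof}

\begin{supplem}{3.1}
\label{lem:blocks}
Let $k\geq4$, and let $q_1,\ldots,q_l$ and $\bar q$ be integers with $2\leq q_j\leq\bar q$ and $\sum_j(q_j-1)=k-3$. If $D>2\bar q+2$ then
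\[
\NS(k,D)\geq\frac{(D-2\bar q-2)^{k-2}}{q_1\cdots q_l}.
\]
\end{supplem}

\begin{proof}
We first describe one block. Let $2\leq q\leq\bar q$, and let $d$ be the largest multiple of $q$ that is at most $D-1$. Then $d\geq D-\bar q>q+2$. In positive variables $z_1,\ldots,z_{q+1}$ define the monomials of degree $d$
\[
M_i=z_i^{d-1}z_{i+1}\quad(1\leq i<q),\qquad M_q=z_1z_q^{d-1-q}z_{q+1}^q,\qquad M_0=(z_1\cdots z_q)^{d/q}\,\frac{z_{q+1}}{z_q}.
\]
Since $M_1\cdots M_q=M_0^q$, the polynomial $\sum_{i=1}^qM_i-qM_0$ is non-negative, and it vanishes exactly when $M_1=\cdots=M_q$. In terms of $\zeta_i=\log(z_{i+1}/z_i)$ these equations are
\[
\zeta_{i+1}=-(d-1)\zeta_i\quad(1\leq i\leq q-2),\qquad q\zeta_q=-(d-1)\zeta_{q-1}+\sum_{i=1}^{q-1}\zeta_i .
\]
Given the first group of equations, the last sum equals $\theta\zeta_{q-1}$, where $\theta=\sum_{i=0}^{q-2}(1-d)^{-i}\in(0,1]$. So the block imposes exactly the $q-1$ relations $\zeta_{i+1}=-\rho_i\zeta_i$, where the $\rho_i$ are rational, the first $q-2$ of them equal $d-1$, and the last is at least $(d-2)/q$.

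Now let $r=k-2$. Take positive variables $x_1,\ldots,x_r,y$, set $x_{r+1}=1$ and $y=1/t$, and let $\xi_i=\log(x_{i+1}/x_i)$ for $1\leq i\leq r$. Place blocks with $q=q_1,\ldots,q_l$ on consecutive runs of $x_1,\ldots,x_{r+1}$, with each run starting at the last two variables of the previous run. Since $\sum_j(q_j-1)=r-1$, together they impose $\xi_{i+1}=-\rho_i\xi_i$ for $i=1,\ldots,r-1$. Writing $E=D-\bar q-2$, we have
\[
\rho_i\geq E/\bar q>1,\qquad\prod_{i=1}^{r-1}\rho_i\geq\frac{E^{r-1}}{q_1\cdots q_l}.
\]
Put $e=\lfloor(D-1)/2\rfloor-1\geq E/2$. Let $F$ be the sum of the block polynomials and of one of $(x_1-x_2y^e)^2$ and $(x_2-x_1y^e)^2$. This last term imposes $\xi_1=\pm e\log t$, and we choose the sign that makes $\xi_r$ a negative multiple of $\log t$.

The polynomial $F$ has degree at most $D-1$. Its zeros in the open positive orthant are given by $x_i=t^{a_i}$, where $a_i\log t=-(\xi_i+\cdots+\xi_r)$ and the $a_i$ are rational. The terms of this sum alternate in sign and increase in magnitude by factors of at least $E/\bar q$. Therefore
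\[
a_i\geq\Big(1-\frac{\bar q}{E}\Big)\,e\prod_{j=1}^{r-1}\rho_j\geq\frac{(E-\bar q)E^{r-1}}{2q_1\cdots q_l}\geq\frac{(D-2\bar q-2)^r}{2q_1\cdots q_l}.
\]
The hypothesis supplied by Lemma \ref{lem:curve} has complexity at most $D$, which proves the claim.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(c) and (d)}]
For $k=3$, both bounds in (c) follow from the union of hyperplanes in (a), which has SUB threshold $2D$. For $k\geq4$, the first bound is Lemma \ref{lem:blocks} with a single block and $q_1=\bar q=k-2$. The second is Example \ref{ex:chain} with $d=\lfloor(D-1)/2\rfloor$.

In (d), the upper limit is at most $1$ by (b). Fix an integer $L\geq1$. Once $k-3\geq L$, we can write $k-3$ as a sum of at most $(k-2)/L$ integers from $[L,2L-1]$. Lemma \ref{lem:blocks} with $\bar q=2L$ then gives, for $D>4L+2$,
\[
\NS(k,D)^{1/(k-2)}\geq(D-4L-2)(2L)^{-1/L}.
\]
The lower limit in (d) is thus at least $(2L)^{-1/L}$, which tends to $1$ as $L\rightarrow\infty$.
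\end{proof}

\subsection*{Log-Linear Models}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:loglin}}]
The alternative is dense in $\Delta$. After homogenizing and rescaling the variables by $\bs\gamma$, a separating polynomial of degree at most $n$ is therefore the same as a non-zero form $g$ of degree $n$ in $k$ variables that is non-negative on $\R^k_{\geq0}$ and vanishes at $\exp(\bl A^\intercal\bs\theta)$ for every $\bs\theta$. Here the exponential is taken componentwise. Write $g=\sum_{\bl s}g_{\bl s}$, where $g_{\bl s}$ collects the monomials $\bs\pi^{\bl x}$ with $\bl A\bl x=\bl s$. With $\circ$ denoting the componentwise product,
\begin{equation}
\label{eq:grade}
g\big(\bs\pi\circ\exp(\bl A^\intercal\bs\theta)\big)=\sum_{\bl s}e^{\bl s^\intercal\bs\theta}g_{\bl s}(\bs\pi).
\end{equation}
Setting $\bs\pi=\bl 1$ and using the linear independence of exponentials gives $g_{\bl s}(\bl 1)=0$ for all $\bl s$.

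Choose $\bs\theta$ so that a single $\bl s$ maximizes $\bl s^\intercal\bs\theta$ among those with $g_{\bl s}\neq0$. Scaling $\bs\theta$ to infinity in \eqref{eq:grade} shows that this $g_{\bl s}$ is non-negative on $\R^k_{\geq0}$. The same limiting argument, applied to individual monomials, shows that $g_{\bl s}$ has a positive coefficient at every vertex of the convex hull of its exponents. But the coefficients of $g_{\bl s}$ sum to zero, so some exponent $\bl x$ has a negative coefficient. This $\bl x$ is not a vertex, and so it is a convex combination of other tables in its fibre.

Conversely, suppose that $\bl x=\sum_j\lambda_j\bl x_j$ is such a combination. The form $\sum_j\lambda_j\bs\pi^{\bl x_j}-\bs\pi^{\bl x}$ is non-zero and vanishes at every $\exp(\bl A^\intercal\bs\theta)$. It is non-negative on $\R^k_{\geq0}$ by the weighted arithmetic-geometric mean inequality.
\end{proof}

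The identities $g_{\bl s}(\bl 1)=0$ did not use non-negativity. They express the familiar fact that, when $\bs\gamma=\bl 1$, every form of degree $n$ that vanishes on the model is a linear combination of binomials $\bs\pi^{\bl x}-\bs\pi^{\bl x'}$, where $\bl x\neq\bl x'$ have total count $n$ and lie in the same fibre.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:three}}]
A fibre consists of the tables with given two-way margins. Suppose that $\bl x$ is a convex combination, with positive weights, of other tables in its fibre. These tables are supported within the support of $\bl x$, which thus carries a non-zero array with vanishing two-way margins. Such an array has at least two non-zero parallel slices, each with at least four non-zero entries. Hence $\bl x$ has total count at least $8$. A $2\times2\times2$ block of ones is the average of the two tables obtained from it by adding $\pm(-1)^{i+j+l}$ on the block. Theorem \ref{thm:loglin} gives $n_{\mathrm{NTUB}}=8$.

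By \cite[Thm 3.2]{GMS}, the closure of a log-linear model with a non-negative integer matrix is the set of points in $\Delta$ at which the binomials of its fibres vanish. So $\Po$ is algebraic, and a sum of squares shows that $n_{\mathrm{SUB}}<\infty$.

For the lower bound take circles $c_1,\ldots,c_t$, with $t\geq2$. For each $i<t$ attach a M\"obius band with core $c_i$ and boundary $c_{i+1}$, and attach a disc to each of $c_1$ and $c_t$. Triangulate this space with $O(t)$ simplices, and let $K$ be the barycentric subdivision. A $2$-cycle has a constant coefficient on each coherently oriented disc, and on each band cut along its core. The $i$th cut band has boundary $c_{i+1}-2c_i$. It follows that the integer $2$-cycles are the multiples of a single cycle $\bl z$, whose coefficients are $\pm1$ on the disc at $c_t$ and $\pm2^{t-1}$ on the disc at $c_1$.

The vertices of $K$ fall into three classes, being barycentres of vertices, edges or triangles. Each triangle of $K$ has one vertex from each class, and any three pairwise adjacent vertices span a triangle. Regard the three classes as levels of the three factors, which is possible for all $p$ larger than a constant multiple of $t$. The triangles of $K$ are then cells of the table. Orient each triangle by the order of the classes. An array supported on $K$ then has vanishing two-way margins exactly when it is a $2$-cycle.

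Fix a triangle in the support of $\bl z$, and let $\bl b$ be the uniform distribution on all the other triangles of $K$. The positive and negative parts $\bl z^+$ and $\bl z^-$ lie in the same fibre, and exactly one of $\bl b^{\bl z^+}$ and $\bl b^{\bl z^-}$ is zero. Hence $\bl b\in\Pa$.

Now let $\bl x\neq\bl x'$ lie in the same fibre and have total count $n<2^{t-1}$. Suppose that $\bl x$ is supported on $K$. Equality of the margins shows that the three vertices of any cell in the support of $\bl x'$ are pairwise adjacent, so $\bl x'$ is also supported on $K$. Then $\bl x-\bl x'$ is a non-zero integer multiple of $\bl z$ whose entries are at most $n$ in absolute value, which is impossible. By symmetry neither table is supported on $K$, and so $\bl b^{\bl x}=\bl b^{\bl x'}=0$. Thus every form of degree $n$ that vanishes on $\Po$ also vanishes at $\bl b$. Every separating polynomial vanishes on $\Po=\partial\Po$, so none of degree less than $2^{t-1}$ is strictly separating. Taking $t$ proportional to $p$ proves the bound for large $p$. The remaining values of $p$ are covered by $n_{\mathrm{SUB}}\geq8$ after decreasing $c$.
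\end{proof}

\section*{Derivation for Example \ref{ex:sos}}
It suffices to show that no fibre with total count at most four contains two tables. The difference $(z_0,z_1,z_2,z_3)$ of two such tables would satisfy $11z_1+12z_2+19z_3=0$, and the absolute values of its negative entries would sum to at most four. We may assume that $0\leq z_3\leq4$. Reducing modulo $12$ gives $z_1\equiv7z_3$. Since $|z_1|\leq4$, the non-zero possibilities for $(z_1,z_2,z_3)$ are $(2,-5,2)$, $(-3,-2,3)$ and $(4,-10,4)$. In each case the absolute values of the negative entries sum to at least five, a contradiction.

\end{document}
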